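\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\BIS}{\#\mathbf{BIS}}

\title{The One-Dimensional Riesz Gas in a Non-Convex Potential:\\ Integration and Sampling at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Riesz gas on the line consists of $N$ particles that repel through the kernel $|x-y|^{-s}$ and are confined by a potential $V$. For every fixed exponent $s>0$ and inverse temperature $\beta>0$, we give an FPRAS for its partition function and a polynomial-time approximate sampler. The potential needs only mild growth and Lipschitz bounds. It may have several wells, and nothing is assumed about the equilibrium measure. For $s\neq1$, the exponent of the running time depends on neither $\beta$ nor $V$.

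The proof lifts the ordered particles to a periodic configuration. There, shifting all labels by one preserves the energy and moves every coordinate upward. This shift can be carried out by single-particle moves whose energy barrier does not depend on the potential. The resulting Poincar\'e inequality for increasing functions gives a spectral gap for any lattice gas with a convex repulsive interaction. A separation estimate then shows that the Riesz kernel can be truncated at logarithmic height, which makes the gap inverse polynomial.
\end{abstract}

\section{Introduction}

Given an exponent $s>0$, an inverse temperature $\beta>0$, and a potential $V:\R\to\R$, the energy of a configuration $x\in\R^N$ of $N\geq2$ particles is
\[
H(x):=\beta\Bigl(N^{-s}\sum_{i<j}|x_i-x_j|^{-s}+\omega_N\sum_{i}V(x_i)\Bigr),
\qquad
\omega_N:=\sum_{k=1}^Nk^{-s}.
\]
The Riesz gas $\mu$ and its partition function $Z$ are
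\[
\mu(dx)=\frac{e^{-H(x)}}{Z}\,dx,
\qquad
Z:=\int_{\R^N}e^{-H(x)}\,dx.
\]
In this normalization, neighbors at distance $1/N$ interact with strength $\beta$, and the confinement balances the total repulsion. The factor $\omega_N$ has order $N^{1-s}$ for $s<1$, order $\log N$ for $s=1$, and order $1$ for $s>1$. Up to constants, these are the scalings used for long-range gases in~\cite{LS17} and for hypersingular gases in~\cite{HLSS18}. See~\cite{Lew22} for a survey of the model.

There are two basic computational tasks. An \emph{FPRAS} for $Z$ returns, with probability at least $3/4$, a number between $(1-\varepsilon)Z$ and $(1+\varepsilon)Z$. An \emph{efficient approximate sampler} returns a configuration whose law is within total variation distance $\varepsilon$ of $\mu$. Both must run in time polynomial in $N$ and $1/\varepsilon$ for $\varepsilon\in(0,1)$. We charge unit cost for arithmetic, elementary functions, uniform random numbers, and evaluations of $V$.

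When $V$ is convex, the law of the ordered particles is log-concave, so general algorithms for log-concave functions apply~\cite{LV06}. Chafa\"i and Lehec~\cite{CL20} used this convexity to prove Poincar\'e and logarithmic Sobolev inequalities. Other spectral gap bounds for interacting particles, such as those for smooth mean-field interactions~\cite{GLWZ22} and for Coulomb gases in dimension at least three~\cite{BM26}, rest on weak-dependence conditions.

The logarithmic gas, which is the limiting case $s=0$, has algebraic structure that yields exact samplers in special cases. These include tridiagonal models for classical potentials~\cite{DE02} and determinantal methods at $\beta=2$~\cite{ONT15}. More general gases have been simulated with Langevin dynamics~\cite{LM13}, Hamiltonian Monte Carlo~\cite{CF19}, and Gibbs sampling on Jacobi matrices~\cite{GBV21}. In those works, the evidence for fast convergence is numerical.

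For $s>0$ these algebraic tools are unavailable, and a non-convex potential creates a real difficulty. When $V$ has several wells, the sampler must put the right random number of particles in each. A particle that moves continuously from one well to another may have to cross an energy barrier of order $\omega_N$. To our knowledge, no polynomial-time algorithm was known at arbitrary $\beta$, even for a quartic double well. We show that neither convexity of $V$ nor weak coupling is needed.

For $K\geq1$, call $V$ \emph{$K$-admissible} if $V(0)\leq K$ and, for all $x,y\in\R$,
\begin{equation}\label{eq:admissible}
V(x)\geq\frac{|x|}{K},
\qquad
|V(x)-V(y)|\leq K(1+|x|+|y|)^K|x-y|.
\end{equation}

\begin{theorem}\label{thm:main}
Fix $s>0$, $\beta>0$, and $K\geq1$. There are an FPRAS for $Z$ and an efficient approximate sampler for $\mu$ that work for every $K$-admissible potential. If $s\neq1$, both run in time at most
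\[
C\,(N/\varepsilon)^{c(1+s)},
\]
where $c$ is an absolute constant and $C$ depends only on $s$, $\beta$, and $K$.
\end{theorem}

Adding a constant to $V$ leaves $\mu$ unchanged and multiplies $Z$ by a known factor. Theorem~\ref{thm:main} therefore covers every nonconstant polynomial of even degree with positive leading coefficient. It also covers nonsmooth potentials, and critical potentials at which the support of the gas changes its number of components. The running time is not claimed to be polynomial in $\beta$, and for $s=1$ our exponent depends on $\beta$ and $K$.

The theorem combines an algorithm for lattice gases with a separation estimate. To state the first, let $U$ and $\varphi$ be real functions on $\{0,\dots,m-1\}$. Consider the set of $N$-element multisets
\[
\cB:=\{b\in\Z^N:0\leq b_1\leq\dots\leq b_N\leq m-1\},
\]
and define
\begin{equation}\label{eq:lattice}
D(b):=\sum_iU(b_i)+\sum_{i<j}\varphi(b_j-b_i),
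\qquad
Q:=\sum_{b\in\cB}e^{-D(b)},
\qquad
\nu(b):=\frac{e^{-D(b)}}{Q}.
\end{equation}
Write $\osc U:=\max U-\min U$.

\begin{theorem}\label{thm:lattice}
Suppose that $\varphi$ is convex and nonincreasing, and let $A:=\varphi(0)-\varphi(m-1)$. For every $U$, one can sample from $\nu$ within total variation distance $\varepsilon$, and estimate $Q$ within a factor $1\pm\varepsilon$ with probability at least $9/10$, in time polynomial in $N$, $m$, $e^A$, $\osc U$, and $1/\varepsilon$.
\end{theorem}

Some restriction on $A$ is to be expected. Recall that $\BIS$ is the problem of counting independent sets in a bipartite graph~\cite{DGGJ04}. No FPRAS is known for it, although Liu and Yin~\cite{LY26} recently gave a subexponential algorithm.

\begin{proposition}\label{prop:hard}
If the counting statement of Theorem~\ref{thm:lattice} holds with $A$ in place of $e^A$, then $\BIS$ has an FPRAS.
\end{proposition}

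To apply Theorem~\ref{thm:lattice}, we must thus cut off the singularity of the kernel $g(r):=\beta(Nr)^{-s}$ at logarithmic height while keeping it convex. For $T\geq1$, let $\delta:=N^{-1}(\beta/T)^{1/s}$, so that $g(\delta)=T$, and continue $g$ by its tangent line:
\begin{equation}\label{eq:truncation}
g_T(r):=
\begin{cases}
T\bigl(1+s(1-r/\delta)\bigr),&0\leq r<\delta,\\
g(r),&r\geq\delta.
\end{cases}
\end{equation}
Let $H_T$, $Z_T$, and $\mu_T$ be the energy, partition function, and Gibbs measure obtained by replacing $g$ with $g_T$. For $B>0$, the energies $H$ and $H_T$ agree on
\[
\cG:=\{x\in[-B,B]^N:|x_i-x_j|\geq\delta\text{ for all }i\neq j\}.
\]

\begin{theorem}\label{thm:separation}
Let $V$ be $K$-admissible, let $\eta\in(0,1)$, and set $\Lambda:=\log(2N/\eta)$. There are constants $C,C'$, depending only on $s$, $\beta$, and $K$, such that the choices
\[
T=
\begin{cases}
2\Lambda+C,&s\neq1,\\
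(2+C)\Lambda,&s=1,
\end{cases}
\qquad
B=C'T
\]
give $\mu_T(\cG)\geq1-\eta$.
\end{theorem}

\subsection{Label Shifts and the Spectral Gap}

Wrap the lattice gas around a cycle of length $M$ and lift it to the integers. A configuration becomes a sequence $x_1\leq\dots\leq x_N\leq x_1+M$. The map
\[
\tau(x_1,\dots,x_N):=(x_2,\dots,x_N,x_1+M)
\]
only relabels the particles, so it preserves the energy. It also moves every coordinate upward. After at most $2N$ shifts, any configuration lies above every unshifted one. An increasing function that changes little under $\tau$ must therefore be nearly constant.

It remains to realize $\tau$ by single-particle moves. We pick up the particle of highest energy and carry it once around the cycle, stopping only at the positions of the other particles. None of them has higher energy, so the only cost is that of sharing a site. This cost is at most $A$, whatever the potential. Finally, convexity of $\varphi$ makes the Glauber dynamics monotone, and so increasing functions determine its spectral gap.

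Several ingredients here are classical. Comparing a lifted particle chain with its relabelings is a basic device of Aubry--Mather theory~\cite{AL83}. The monotonicity goes back to Holley~\cite{Hol74}, and increasing eigenfunctions of Glauber dynamics were used by Nacu~\cite{Nac03}. The congestion estimate is a canonical path argument~\cite{JS89,DS91}. The gain from combining them is that each state needs a path to just one other state.

\subsection{Separation in the Long-Range Regime}

For $s\geq1$, Theorem~\ref{thm:separation} follows by comparing a particle with a uniformly placed one. For $s<1$, that comparison loses an energy of order $N^{1-s}$, which is too much. We instead displace the particle by a $(1-s)$-stable random variable at scale $1/N$. On average, this increases none of its pair energies, removes the cost of a close neighbor, and changes a capped version of the confinement by $O(1)$. This is a fractional form of the isotropic averaging method of Thoma~\cite{Tho24}.

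\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects facts about monotone Glauber dynamics and stable laws. Section~\ref{sec:lattice} proves Theorem~\ref{thm:lattice} and Proposition~\ref{prop:hard}. Section~\ref{sec:separation} proves Theorem~\ref{thm:separation}, and Subsection~\ref{subsec:main} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Glauber dynamics}

Let $\Omega\subset\Z^N$ be a finite set with at least two elements, and let $\pi$ be a probability measure with support $\Omega$. Write $P_jf$ for the conditional expectation of $f$ given all coordinates other than $j$. The Glauber dynamics has transition operator $P:=\frac1N\sum_jP_j$. Each $P_j$ is an orthogonal projection in $L^2(\pi)$. Hence $P$ is self-adjoint with spectrum in $[0,1]$, and its Dirichlet form is
\begin{equation}\label{eq:dirichlet}
\cE(f):=\langle f,f-Pf\rangle_\pi=\frac1N\sum_{j=1}^N\|f-P_jf\|_\pi^2.
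\end{equation}
The spectral gap $\gamma$ is one minus the largest eigenvalue of $P$ on mean-zero functions. If $\gamma>0$, then from any initial state the chain is within total variation distance $\varepsilon$ of $\pi$ after
\begin{equation}\label{eq:mixing}
\left\lceil\frac1\gamma\log\frac{1}{\varepsilon\,\pi_{\min}}\right\rceil
\end{equation}
steps, where $\pi_{\min}:=\min_{x\in\Omega}\pi(x)$; see~\cite[Chapter~12]{LP17}.

\subsection{Monotonicity}

Order $\Z^N$ coordinatewise, with meet $\wedge$ and join $\vee$. A function is \emph{increasing} if $x\leq y$ implies $f(x)\leq f(y)$. Extend $\pi$ by zero outside $\Omega$, and call it \emph{log-supermodular} if
\[
\pi(x)\pi(y)\leq\pi(x\wedge y)\pi(x\vee y)\qquad\text{for all }x,y\in\Z^N.
\]
The next lemma is standard (compare~\cite{Hol74,Nac03}), and we include its proof.

\begin{lemma}\label{lem:increasing}
Let $\pi$ be log-supermodular and let $L\geq1$. If $\Var_\pi(f)\leq L\,\cE(f)$ for every increasing $f$, then $\gamma\geq1/L$.
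\end{lemma}

\begin{proof}
We first show that each $P_j$ preserves increasing functions. Let $x\leq y$ lie in $\Omega$, and write $x^a$ for $x$ with its $j$th coordinate replaced by $a$. For $a>a'$ we have $x^a\wedge y^{a'}=x^{a'}$ and $x^a\vee y^{a'}=y^a$. Therefore
\[
\pi(x^a)\pi(y^{a'})\leq\pi(x^{a'})\pi(y^a).
\]
This likelihood ratio inequality implies that the conditional law of coordinate $j$ at $y$ stochastically dominates the one at $x$. The two updates can thus be coupled to remain ordered, which gives $P_jf(x)\leq P_jf(y)$ for increasing $f$.

Let $\lambda:=1-\gamma$. We may assume that $\lambda>0$. Any function becomes increasing after adding a large multiple of $\sum_ix_i$, so the increasing functions span $L^2(\pi)$. Hence some mean-zero increasing $f$ has a nonzero projection $f_*$ onto the $\lambda$-eigenspace. The increasing functions $\lambda^{-t}P^tf$ converge to $f_*$, so $f_*$ is increasing. The hypothesis now gives $\Var_\pi(f_*)\leq L\gamma\Var_\pi(f_*)$.
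\end{proof}

\subsection{Stable averaging}

For $s\in(0,1)$, set $\alpha:=1-s$. Let $\xi$ be a symmetric $\alpha$-stable random variable, with characteristic function $e^{-|t|^\alpha}$.

\begin{lemma}\label{lem:stable}
There is a constant $C_s$ such that, for all $x\in\R$ and $N\geq1$,
\[
\E|x+\xi|^{-s}\leq\min\{|x|^{-s},C_s\},
\qquad
\E\min\{|\xi|/N,1\}\leq C_sN^{-\alpha}.
\]
\end{lemma}

\begin{proof}
The characteristic function is integrable, so $\xi$ has a bounded even density $p$. The densities $p_t(x):=t^{-1/\alpha}p(t^{-1/\alpha}x)$ satisfy $p*p_t=p_{t+1}$. Substituting $u=|x|t^{-1/\alpha}$ gives
\[
\int_0^\infty p_t(x)\,dt=c_s|x|^{-s},
\qquad
c_s:=\alpha\int_0^\infty u^{-\alpha}p(u)\,du\in(0,\infty).
\]
Convolving with $p$, we obtain $c_s\E|x+\xi|^{-s}=\int_1^\infty p_t(x)\,dt$. The right side is at most $c_s|x|^{-s}$. It is also at most $\|p\|_\infty\int_1^\infty t^{-1/\alpha}\,dt$, which is finite because $\alpha<1$.

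For the second bound, the truncation inequality for characteristic functions gives
\[
\mathbb P(|\xi|>u)\leq\frac u2\int_{-2/u}^{2/u}\bigl(1-e^{-|t|^\alpha}\bigr)\,dt\leq4u^{-\alpha}.
\]
Hence $\E\min\{|\xi|/N,1\}=N^{-1}\int_0^N\mathbb P(|\xi|>u)\,du\leq(4/s)N^{-\alpha}$.
\end{proof}

\section{Proof of Theorem \ref{thm:lattice}}\label{sec:lattice}

We construct a log-supermodular measure that projects exactly onto $\nu$, and then bound the spectral gap of its Glauber dynamics. Throughout this section, $\varphi$ is convex and nonincreasing.

\subsection{The lifted measure}

Set $M:=2m$ and define
\[
\psi(r):=\varphi\bigl(\min\{r,\,M-r,\,m-1\}\bigr),\qquad0\leq r\leq M.
\]
The increments of $\psi$ are those of $\varphi$, then two zeros, then the negatives of those of $\varphi$ in reverse order. So $\psi$ is convex on $\{0,\dots,M\}$. Extend it to an even $M$-periodic function on $\Z$. Its oscillation is $A$, and $\psi(a-a')=\varphi(|a-a'|)$ whenever $0\leq a,a'\leq m-1$.

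Let $S:=\{0,\dots,m-1\}+M\Z$, and extend $U$ periodically to $S$. Define
\[
\Omega_\infty:=\{x\in S^N:x_1\leq\dots\leq x_N\leq x_1+M\},
\qquad
\Omega:=\{x\in\Omega_\infty:0\leq x_1<2M\}.
\]
We identify $x\in\Omega_\infty$ with the nondecreasing sequence $(x_i)_{i\in\Z}$ determined by $x_{i+N}=x_i+M$. The shift $(\tau x)_i:=x_{i+1}$ is then a bijection of $\Omega_\infty$, and $\tau x\geq x$. Extend the energy by
\[
D(x):=\sum_{i=1}^NU(x_i)+\sum_{1\leq i<j\leq N}\psi(x_j-x_i).
\]
This agrees with \eqref{eq:lattice} on $\cB\subset\Omega$, and it depends only on the multiset of residues of $x$ modulo $M$. In particular, $D(\tau x)=D(x)$. Let $\pi$ be the probability measure on $\Omega$ proportional to $e^{-D}$.

\begin{lemma}\label{lem:lift}
Every $x\in\Omega$ can be written uniquely as $\tau^kb$ with $b\in\cB$ and $0\leq k<2N$. Under $\pi$, the multiset of residues has law $\nu$. Moreover, $\pi$ is log-supermodular.
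\end{lemma}

\begin{proof}
Every sequence in $\Omega_\infty$ has exactly one shift $b$ with $b_0<0\leq b_1$. Since $b_N=b_0+M$, this condition is equivalent to $b\in\cB$. The first coordinate of $\tau^kb$ is $b_{k+1}$, which lies in $[0,2M)$ exactly when $0\leq k<2N$. This proves the first claim. The second follows because each $b\in\cB$ has $2N$ lifts, all of weight $e^{-D(b)}$.

The constraints defining $\Omega$ are preserved by $\wedge$ and $\vee$. It therefore suffices to prove
\[
D(x\wedge y)+D(x\vee y)\leq D(x)+D(y)\qquad(x,y\in\Omega),
\]
and we do so term by term. The terms involving $U$ agree. So do the terms for a pair $i<j$, unless $x_i-y_i$ and $x_j-y_j$ have opposite signs. Suppose, by symmetry, that $x_i>y_i$ and $x_j<y_j$. The two differences on the left are then $x_j-y_i$ and $y_j-x_i$. They lie between $x_j-x_i$ and $y_j-y_i$, and they have the same sum as these two numbers. All four belong to $[0,M]$, where $\psi$ is convex, so the inequality holds.
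\end{proof}

\subsection{A Poincar\'e inequality from the shift}

Let $\Omega':=\{x\in\Omega:\tau x\in\Omega\}$, and define
\[
\cE_\tau(f):=\sum_{x\in\Omega'}\pi(x)\bigl(f(\tau x)-f(x)\bigr)^2.
\]
This form vanishes on every function of the residues. Nevertheless, it controls the variance of increasing functions.

\begin{lemma}\label{lem:squeeze}
Every increasing $f:\Omega\to\R$ satisfies $\Var_\pi(f)\leq4N^2\,\cE_\tau(f)$.
\end{lemma}

\begin{proof}
For $b\in\cB$, let $b^+:=\tau^{2N-1}b$. Its smallest coordinate is $b_N+M\geq M$, so $b^+\geq b'$ for every $b'\in\cB$. Thus the number $f_0:=\max_{b'\in\cB}f(b')$ lies in the interval $[f(b),f(b^+)]$ for every $b$. The values $f(\tau^kb)$ with $0\leq k<2N$ lie in the same interval. By Lemma~\ref{lem:lift} and Cauchy--Schwarz,
\begin{align*}
\Var_\pi(f)
&\leq\sum_{b\in\cB}\sum_{k=0}^{2N-1}\pi(b)\bigl(f(\tau^kb)-f_0\bigr)^2
\leq2N\sum_{b\in\cB}\pi(b)\bigl(f(b^+)-f(b)\bigr)^2\\
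&\leq4N^2\sum_{b\in\cB}\sum_{k=0}^{2N-2}\pi(b)\bigl(f(\tau^{k+1}b)-f(\tau^kb)\bigr)^2
=4N^2\,\cE_\tau(f).\qedhere
\end{align*}
\end{proof}

Next we join each $x\in\Omega'$ to $\tau x$ by single-coordinate moves. Let
\[
F_x(a):=U(a)+\sum_{l=1}^N\psi(a-x_l),\qquad a\in S,
\]
and let $i=i(x)$ be the first index in $\{1,\dots,N\}$ that maximizes $F_x(x_i)$. Set $z^0:=x$. For $k=1,\dots,N$, let $j_k\in\{1,\dots,N\}$ be congruent to $i+k-1$ modulo $N$. Obtain $z^k$ from $z^{k-1}$ by changing coordinate $j_k$ from $x_{j_k}$ to $x_{j_k+1}$. Then $z^N=\tau x$.

\begin{lemma}\label{lem:path}
For every $x\in\Omega'$ and $0\leq k\leq N$, we have $z^k\in\Omega$ and $\pi(x)\leq e^A\pi(z^k)$. Given $i$, $k$, and $z$, there are at most $M+1$ states $x\in\Omega'$ with $i(x)=i$ and $z^k=z$.
\end{lemma}

\begin{proof}
For every $l\in\Z$, the entry $z^k_l$ is either $x_l$ or $x_{l+1}$. Hence $z^k\in\Omega_\infty$ and $x\leq z^k\leq\tau x$, which gives $z^k\in\Omega$.

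Modulo $M$, the configuration $z^k$ is obtained from $x$ by removing a particle at $x_i$ and adding one at $x_{i+k}$. The removal lowers the energy by $F_x(x_i)-\psi(0)$. The addition then raises it by $F_x(x_{i+k})-\psi(x_{i+k}-x_i)$. Since $F_x$ is periodic, the choice of $i$ gives
\[
D(z^k)-D(x)=\bigl[F_x(x_{i+k})-F_x(x_i)\bigr]+\bigl[\psi(0)-\psi(x_{i+k}-x_i)\bigr]\leq A.
\]

If $k\in\{0,N\}$, then $z$ determines $x$. Otherwise $z_l=x_{l+1}$ for $i\leq l<i+k$, and $z_l=x_l$ for $i+k\leq l<i+N$. This determines $x_{i+1},\dots,x_{i+N-1}$. The remaining entry $x_i$ is an integer in $[x_{i+1}-M,x_{i+1}]$.
\end{proof}

\begin{proposition}\label{prop:gap}
For every $U$, the Glauber dynamics for $\pi$ has spectral gap
\[
\gamma\geq\frac{1}{48N^5m\,e^A}.
\]
\end{proposition}

\begin{proof}
Write $\Delta_jf:=f-P_jf$. The function $P_{j_k}f$ takes the same value at $z^{k-1}$ and $z^k$. Therefore, for any $f$ and any $x\in\Omega'$,
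\[
\bigl(f(\tau x)-f(x)\bigr)^2
\leq2N\sum_{k=1}^N\Bigl[\bigl(\Delta_{j_k}f(z^{k-1})\bigr)^2+\bigl(\Delta_{j_k}f(z^k)\bigr)^2\Bigr].
\]
Multiply by $\pi(x)$ and sum over $x$. Fix $z\in\Omega$ and a coordinate $j$, and count the occurrences of $(\Delta_jf(z))^2$. There are $N$ choices of $i$, and each determines the step $k$ with $j_k=j$. The state $z$ is one of the two endpoints of that step. By Lemma~\ref{lem:path}, there are at most $2N(M+1)$ occurrences, each with $\pi(x)\leq e^A\pi(z)$. Using \eqref{eq:dirichlet},
\[
\cE_\tau(f)\leq4N^2(M+1)e^A\sum_{j=1}^N\|\Delta_jf\|_\pi^2=4N^3(M+1)e^A\,\cE(f).
\]
Since $M+1\leq3m$, Lemma~\ref{lem:squeeze} gives $\Var_\pi(f)\leq48N^5me^A\,\cE(f)$ for every increasing $f$. Lemmas~\ref{lem:lift} and~\ref{lem:increasing} complete the proof.
\end{proof}

\subsection{The algorithms}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Set
\[
D_0:=N\min U+\binom N2\varphi(m-1),
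\qquad
R:=1+\lceil N\osc U+N^2A\rceil,
\]
so that $0\leq D-D_0\leq R$. Since $|\Omega|\leq2Nm^N$, we have $\log(1/\pi_{\min})\leq R+N\log m+\log(2N)$.

To sample, run the Glauber dynamics for $\pi$ from $(0,\dots,0)$ and return the sorted residues. An update considers at most $M+1$ positions, so it takes $O(Nm)$ operations. By \eqref{eq:mixing}, Lemma~\ref{lem:lift}, and Proposition~\ref{prop:gap}, polynomially many updates suffice.

To count, we use annealing. For $0\leq l\leq R$, let
\[
Q_l:=\sum_{b\in\cB}e^{-l(D(b)-D_0)/R},
\]
and let $\nu_l$ be the corresponding Gibbs measure. This is the lattice gas with potential $lU/R$ and interaction $l\varphi/R$, so the sampler applies to it with the same bounds. We have $Q_0=\binom{m+N-1}{N}$, $Q=e^{-D_0}Q_R$, and
\[
\frac{Q_{l+1}}{Q_l}=\E_{\nu_l}\,e^{-(D-D_0)/R}.
\]
The random variable on the right takes values in $[1/e,1]$. Average it over $O(R^2\varepsilon^{-2}\log(20R))$ independent samples, each with total variation error at most $\varepsilon/(100R)$. By Hoeffding's inequality, the average has relative error at most $\varepsilon/(4R)$, except with probability at most $1/(10R)$. Multiplying the $R$ estimates gives $Q$ within a factor $1\pm\varepsilon$ with probability at least $9/10$.
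\end{proof}

\subsection{Proof of Proposition \ref{prop:hard}}

\begin{proof}
Let $G$ be a bipartite graph on $\{1,\dots,n\}$, $n\geq2$, with the left vertices listed first. Encode a vertex set by $\sigma\in\{0,1\}^n$, where a left vertex is present when $\sigma_i=1$ and a right vertex is present when $\sigma_i=0$. An edge $uv$ with $u<v$ lies inside the set exactly when $\sigma_v-\sigma_u=-1$.

Let $q_i:=4(2ni^2+i)$. For $i<j$, put $d_{ij}:=q_j-q_i=4(j-i)(2n(i+j)+1)$. These are distinct multiples of four, because $d_{ij}/4$ modulo $2n$ determines $j-i$, and hence also $i+j$. Take $N:=n$, $m:=q_n+2$, and the convex nonincreasing interaction
\[
\varphi(r):=J_0(2-r)_++J\sum_{uv\in E(G)}(d_{uv}-r)_+,
\qquad
J:=n+\log(8/\varepsilon),
\]
with $J_0$ chosen below.

Consider a configuration of the form $b_i=q_i+\sigma_i$. The term containing $J_0$ vanishes for all pairs. If $(u,v)\neq(i,j)$, then $(d_{uv}-(b_j-b_i))_+$ is an affine function of $\sigma$. If $(u,v)=(i,j)$, it is the indicator that $\sigma_v-\sigma_u=-1$. The total pair energy is therefore
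\[
D_*+\sum_ic_i\sigma_i+J\cdot\#\{\text{edges inside the set encoded by }\sigma\}
\]
for explicit numbers $D_*\geq0$ and $c_i$ of size $J\,n^{O(1)}$.

Set $U(q_i):=0$ and $U(q_i+1):=-c_i$, and let $U:=J_0$ at all other sites. Every remaining configuration either uses one of those other sites or has two particles at distance at most one. Its energy is thus at least $J_0-n\max_i|c_i|$. Choosing
\[
J_0:=D_*+n\max_i|c_i|+n\log m+\log(8/\varepsilon),
\]
we find that $e^{D_*}Q$ differs from the number of independent sets of $G$ by at most $2^ne^{-J}+\varepsilon/8\leq\varepsilon/4$. The quantities $m$, $A$, and $\osc U$ are polynomial in $n$ and $\log(1/\varepsilon)$, so the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:separation}}\label{sec:separation}

In this section, $C_1,C_2,\dots$ denote positive constants that depend only on $s$, $\beta$, and $K$. Write $W:=\beta\omega_NV\geq0$. By \eqref{eq:truncation}, the kernel $g_T$ is convex, nonincreasing, and $(sT/\delta)$-Lipschitz. It also satisfies
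\begin{equation}\label{eq:gT}
0\leq g_T\leq\min\{g,(1+s)T\},
\qquad
g_T\geq T\text{ on }[0,\delta].
\end{equation}

We condition on arbitrary positions $x_2,\dots,x_N$. Under $\mu_T$, the first particle then has density $e^{-F}/\zeta$, where
\[
F(y):=W(y)+\sum_{j=2}^Ng_T(|y-x_j|),
\qquad
\zeta:=\int_\R e^{-F(y)}\,dy.
\]
All bounds below are uniform in $x_2,\dots,x_N$. We assume that $T\geq\Lambda$, and note that $\Lambda\geq1$ and $\omega_N\geq1$.

\subsection{Confinement}

\begin{lemma}\label{lem:normalizer}
We have $\zeta\geq\exp(-C_1\omega_N-T/4)$. If $s<1$, then $\zeta\geq\exp(-C_1\omega_N)$.
\end{lemma}

\begin{proof}
Apply Jensen's inequality on $[0,1]$. Since $g_T$ is nonincreasing,
\[
-\log\zeta\leq\int_0^1F(y)\,dy
\leq\beta\omega_N\max_{[0,1]}V+2N\int_0^{1/2}g_T(r)\,dr.
\]
Admissibility bounds the maximum by $K+K2^K$. For any $\kappa\in(0,1]$, substituting $u=Nr$ and using \eqref{eq:gT} gives
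\[
2N\int_0^{1/2}g_T(r)\,dr
\leq2\kappa(1+s)T+2\beta\int_\kappa^Nu^{-s}\,du
\leq2\kappa(1+s)T+2\beta(\kappa^{-s}+\omega_N).
\]
Taking $\kappa=1/(8(1+s))$ proves the first bound. If $s<1$, let $\kappa\to0$ in the middle expression and use $N^{1-s}\leq\omega_N$.
\end{proof}

\begin{lemma}\label{lem:confinement}
There is a constant $C_2$ such that, for $B:=C_2T$, the conditional probability that $|x_1|>B$ is at most $e^{-\Lambda}$.
\end{lemma}

\begin{proof}
By \eqref{eq:admissible} and Lemma~\ref{lem:normalizer}, this probability is at most
\[
\frac1\zeta\int_{|y|>B}e^{-\beta\omega_N|y|/K}\,dy
\leq\frac{2K}{\beta}\exp\Bigl[\frac T4-\omega_N\Bigl(\frac{\beta B}{K}-C_1\Bigr)\Bigr].
\]
Since $T\geq1$ and $\omega_N\geq1$, the right side is at most $e^{-T}\leq e^{-\Lambda}$ when $C_2$ is large enough.
\end{proof}

\subsection{Close pairs}

With $B$ as in Lemma~\ref{lem:confinement}, let
\[
Y:=\{y\in[-B,B]:|y-x_j|<\delta\text{ for some }j\geq2\}.
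\]
Set $\chi:=1$ if $s\neq1$, and $\chi:=\Lambda$ if $s=1$.

\begin{lemma}\label{lem:close}
There is a constant $C_3$ such that, whenever $T\geq C_3$,
\[
\frac1\zeta\int_Ye^{-F(y)}\,dy\leq(1+2B)\exp\Bigl(C_3\chi-\frac{3T}{4}\Bigr).
\]
\end{lemma}

\begin{proof}
\emph{Case 1: $s\geq1$.}
On $Y$ we have $F\geq T$. By Lemma~\ref{lem:normalizer}, the left side is at most $2B\exp(C_1\omega_N-3T/4)$. If $s>1$, then $\omega_N$ is bounded. If $s=1$, then $\omega_N\leq1+\log N\leq2\Lambda$.

\smallskip
\emph{Case 2: $s<1$.}
The stable law has heavy tails, so we first cap the confinement. Define
\[
\widetilde W:=\min\{W,C_1\omega_N\},
\qquad
\widetilde F(y):=\widetilde W(y)+\sum_{j=2}^Ng_T(|y-x_j|).
\]
At every point, either $\widetilde F=F$ or $\widetilde F\geq C_1\omega_N$. The second part of Lemma~\ref{lem:normalizer} therefore gives
\begin{equation}\label{eq:cap}
e^{-F}\leq e^{-\widetilde F}\leq e^{-F}+\zeta.
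\end{equation}

The function $\widetilde W/\omega_N=\min\{\beta V,C_1\}$ is bounded, and it is constant for $|y|\geq KC_1/\beta$. By \eqref{eq:admissible}, it is globally Lipschitz with a constant depending only on $s$, $\beta$, and $K$. Since $\omega_N\leq N^\alpha/\alpha$, Lemma~\ref{lem:stable} yields
\begin{equation}\label{eq:average-W}
\E\widetilde W(y+\xi/N)-\widetilde W(y)\leq C_4\,\omega_N\,\E\min\{|\xi|/N,1\}\leq C_5.
\end{equation}

For the pair terms, the same lemma and the bound $g_T\leq g$ give
\[
\E\,g_T(|y+\xi/N-x_j|)
\leq\beta\,\E|N(y-x_j)+\xi|^{-s}
\leq\min\{g(|y-x_j|),\beta C_s\}.
\]
If $|y-x_j|\geq\delta$, the right side is at most $g_T(|y-x_j|)$. If $|y-x_j|<\delta$, it is at most $g_T(|y-x_j|)-T+\beta C_s$, by \eqref{eq:gT}. Take $C_3:=C_5+\beta C_s$, so that $T\geq\beta C_s$. Then averaging increases no pair term, and for $y\in Y$ it lowers at least one of them by $T-\beta C_s$. Together with \eqref{eq:average-W}, this shows that
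\[
\E\widetilde F(y+\xi/N)\leq\widetilde F(y)-T+C_3\qquad(y\in Y).
\]
By Jensen's inequality and \eqref{eq:cap}, every $y\in Y$ satisfies
\[
e^{-F(y)}
\leq e^{C_3-T}\,\E e^{-\widetilde F(y+\xi/N)}
\leq e^{C_3-T}\bigl(\E e^{-F(y+\xi/N)}+\zeta\bigr).
\]
Now integrate over $Y$. By translation invariance, the first term in parentheses has integral $\zeta$ over the whole line. The second contributes at most $2B\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separation}]
Let $T=2\Lambda+C\chi$ and $B=C_2T$, with $C\geq C_3$. There is a constant $C_6\geq1$ such that $(1+2C_2T)e^{-T/4}\leq C_6$ for all $T\geq0$. The bound in Lemma~\ref{lem:close} is then at most
\[
C_6\exp(C_3\chi-T/2)=C_6\exp\bigl((C_3-C/2)\chi\bigr)e^{-\Lambda}\leq e^{-\Lambda},
\]
provided that $C\geq2C_3+2\log C_6$. Average this bound and that of Lemma~\ref{lem:confinement} over $x_2,\dots,x_N$. By exchangeability and a union bound, $\mu_T(\cG^c)\leq2Ne^{-\Lambda}=\eta$.
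\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}

Apply Theorem~\ref{thm:separation} with $\eta:=\varepsilon/4$, and let $Z_\cG:=\int_\cG e^{-H}$. We have $H_T\leq H$ everywhere, with equality on $\cG$. Hence
\begin{equation}\label{eq:sandwich}
(1-\eta)Z\leq(1-\eta)Z_T\leq Z_\cG\leq Z.
\end{equation}
It thus suffices to sample from $\mu(\,\cdot\mid\cG)$ and to estimate $Z_\cG$.

On $[-B-1,B+1]^N$, the energy $H_T$ is Lipschitz in the maximum norm with constant
\[
\Gamma:=\frac{N^2sT}{\delta}+N\beta\omega_NK(2B+3)^K.
\]
Define a lattice gas by
\begin{equation}\label{eq:grid}
\begin{gathered}
h:=\min\Bigl\{\delta,\frac1{2N},\frac1{N\Gamma}\Bigr\},
\qquad
m:=\Bigl\lceil\frac{2B}{h}\Bigr\rceil+1,\\
U(a):=W(-B+ha),
\qquad
\varphi(r):=g_T(hr).
\end{gathered}
\end{equation}
The interaction $\varphi$ is convex and nonincreasing, and $A\leq(1+s)T$. Both algorithms are built from the following trial.

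\begin{algorithm}[H]
\caption{A rejection trial for the Riesz gas}
\label{alg:trial}
\begin{algorithmic}[1]
\Require A sample $b$ from the lattice gas \eqref{eq:grid}
\State Draw $u_1,\dots,u_N$ independently and uniformly from $[0,1)$
\State Set $x_i\gets-B+h(b_i+i-1+u_i)$ for $i=1,\dots,N$
\If{$x\notin\cG$}
\State Reject
\Else
\State Accept $x$ with probability $\exp(D(b)-H(x)-1)$, and otherwise reject
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:trial}
Algorithm~\ref{alg:trial} is well defined. If $b$ has law $\nu$, it accepts with probability
\begin{equation}\label{eq:acceptance}
\rho=\frac{Z_\cG}{e\,N!\,h^NQ}\geq\frac1{10}.
\end{equation}
Conditioned on acceptance, $x$ is distributed as the increasing rearrangement of a sample from $\mu(\,\cdot\mid\cG)$.
\end{lemma}

\begin{proof}
Let $y_i:=-B+hb_i$, so that $D(b)=H_T(y)$. Both $x$ and $y$ lie in $[-B-1,B+1]^N$, and $|x_i-y_i|\leq Nh$. Therefore
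\begin{equation}\label{eq:energy-error}
|H_T(x)-D(b)|\leq\Gamma Nh\leq1.
\end{equation}
Since $H=H_T$ on $\cG$, the number used in the last line of the algorithm is at most one.

The integers $b_i+i-1$ are strictly increasing, so the map $(b,u)\mapsto x$ is an injection into $\{x_1<\dots<x_N\}$. Its image contains every increasing $x\in\cG$. Indeed, because $h\leq\delta$, the integers $\lfloor(x_i+B)/h\rfloor$ are strictly increasing and lie in $[0,m-1]$. Subtracting $i-1$ from the $i$th one produces an element of $\cB$.

On this image, $x$ has density $h^{-N}e^{-D(b)}/Q$. After the acceptance step, it has subprobability density $e^{-H(x)}/(e\,h^NQ)$ on the increasing elements of $\cG$. This gives the conditional law and the formula for $\rho$. Finally, integrating \eqref{eq:energy-error} over the image gives $h^NQ\leq eZ_T/N!$. By \eqref{eq:sandwich}, $\rho\geq e^{-2}(1-\eta)\geq\frac34e^{-2}>\frac1{10}$.
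\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
To sample, run $t:=\lceil10\log(4/\varepsilon)\rceil$ independent trials. In each, draw $b$ using Theorem~\ref{thm:lattice} with error $\varepsilon/(4t)$. Return a uniformly random permutation of the first accepted configuration, or an arbitrary configuration if all trials reject. There are three sources of error: conditioning on $\cG$, the approximate lattice samples, and the event that all trials reject. By \eqref{eq:sandwich} and Lemma~\ref{lem:trial}, each contributes at most $\varepsilon/4$ in total variation.

To estimate $Z$, use Theorem~\ref{thm:lattice} to compute $\widehat Q$ with relative error at most $\varepsilon/8$, with probability at least $9/10$. Let $\widehat\rho$ be the acceptance frequency in $O(\varepsilon^{-2})$ trials, each using a lattice sample with error at most $\varepsilon/200$. Since $\rho\geq1/10$, this estimate also has relative error at most $\varepsilon/8$ with probability at least $9/10$. By \eqref{eq:sandwich} and \eqref{eq:acceptance}, the number
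\[
\widehat Z:=e\,N!\,h^N\,\widehat Q\,\widehat\rho
\]
lies between $(1-\varepsilon)Z$ and $(1+\varepsilon)Z$ with probability at least $4/5$.

It remains to bound the running time. Both $T$ and $B$ are at most $C_7\Lambda$, while $\omega_N\leq N$ and $1/\delta=N(T/\beta)^{1/s}$. It follows that
\[
m+\osc U\leq C_8N^4\Lambda^{C_8}\leq C_9(N/\varepsilon)^5.
\]
If $s\neq1$, then
\[
e^A\leq e^{(1+s)T}\leq C_{10}(N/\varepsilon)^{2(1+s)}.
\]
The polynomial in Theorem~\ref{thm:lattice} has absolute degree, which gives the stated bound. If $s=1$, then $e^A\leq(8N/\varepsilon)^{C_{11}}$, and the running time is again polynomial.
\end{proof}

\end{document}
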